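# Finite-Sample Bounds on the Effect of Scale on Spatial-Confounding Bias and Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial regression is thought to reduce confounding bias only when the exposure has unconfounded variation at a smaller scale than the confounder. Paciorek (2010) supported this principle by simulation, and the theory that followed is largely asymptotic. I prove a version of it for Matérn processes observed at an arbitrary finite set of locations in any dimension. On an odds scale, the expected bias of generalized least squares lies strictly between its nonspatial value and that value multiplied by $(\theta_u/\theta_c)^{2\nu}$, where $\theta_u$ and $\theta_c$ are the ranges of the unconfounded and confounded variation. Neither bound can be improved. The result holds for every smoothness $\nu$ when the means are known. With an estimated intercept it holds for the exponential correlation, and for every $\nu$ once the spatial term has enough effective degrees of freedom. In the remaining case the nonspatial bound holds up to a factor of at most $4/3$. I obtain matching bounds on precision, and show that the principle is false if ordinary least squares is taken as the benchmark.

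## 1. Introduction

In studies of air pollution and health, the exposure and the unmeasured risk factors often both vary in space. Analysts add a spatially correlated residual to the regression in the hope that it will absorb the confounders. Whether it does so depends on spatial scale.

Paciorek (2010) studied an exposure with two Matérn components, a confounded one with range $\theta_c$ and an unconfounded one with range $\theta_u$. He showed that the bias of generalized least squares (GLS) is proportional to a random multiplier $k(X)$. When $\theta_u=\theta_c$, its mean is $p_c$, the confounded share of the exposure variance. In simulations with 100 locations the mean was below the confounded share for $\theta_u<\theta_c$ and above it for $\theta_u>\theta_c$. His Lemma 3.1 gives a formula for the expected precision of GLS, whose dependence on the ranges was also studied numerically.

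Later finite-sample work has extended the bias formulas (Page et al., 2017; Khan and Berrett, 2023; Dupont, Marques and Kneib, 2023). The closest is that of Narcisi, Greco and Trivisano (2024), who average over the exposure using ratios of quadratic forms. On the asymptotic side, Gilbert, Ogburn and Datta (2025) prove consistency of GLS when the exposure has a nonspatial component, and Datta and Stein (2025) characterize consistent estimability through smoothness. Huang (2026, Proposition 2) identifies the limit of GLS under spectral infill, which for equally smooth components is determined by their microergodic parameters. As far as I know, no earlier result determines the direction of the effect of range for a general finite design.

Section 2 gives two-sided bounds on the bias, shows that they are sharp, and explains why ordinary least squares (OLS) cannot serve as the benchmark. Section 3 gives the corresponding strengthening of Paciorek's Lemma 3.1. Section 4 describes what remains open. The longer proofs are in the Appendix.

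## 2. Spatial Confounding and Bias

### 2.1 Analytic Framework

Let $s_1,\dots,s_n$ be distinct points of $\mathbb R^d$, with $n\ge3$. Fix $\nu>0$ and put
$$
M(r)=\frac{r^\nu\mathcal K_\nu(r)}{2^{\nu-1}\Gamma(\nu)},\qquad R(\theta)_{ij}=M\bigl(2\sqrt\nu\,\|s_i-s_j\|/\theta\bigr).
$$
Write $R_c=R(\theta_c)$ and $R_u=R(\theta_u)$. The data follow
$$
Y=\beta_0\mathbf 1+\beta_xX+\beta_zZ+\varepsilon,\qquad X=\mu_x\mathbf 1+X_c+X_u .
$$
Here $X_c$, $X_u$ and the unmeasured confounder $Z$ are jointly Gaussian and centered. Their covariances are $\sigma_c^2R_c$, $\sigma_u^2R_u$ and $\sigma_z^2R_c$, with positive variances, and $\operatorname{Cov}(X_c,Z)=\rho\sigma_c\sigma_zR_c$. The component $X_u$ is independent of $(X_c,Z)$, and $\varepsilon$ is independent mean-zero noise.

The analyst fits GLS with a fixed working covariance
$$
\Sigma=a_0I+a_1R_c+a_2R_u,\qquad a_0,a_1,a_2\ge0\ \text{ not all zero}.
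$$
This class contains OLS, Paciorek's mixed model and his model with a two-scale residual. The coefficients need not be correct. The estimator is $\hat\beta_x=X^TPY/X^TPX$, where
$$
P=P(\Sigma)=\Sigma^{-1}-\frac{\Sigma^{-1}\mathbf 1\mathbf 1^T\Sigma^{-1}}{\mathbf 1^T\Sigma^{-1}\mathbf 1}=Q(Q^T\Sigma Q)^{-1}Q^T
$$
and the columns of $Q$ are an orthonormal basis of the contrasts $\mathbf 1^\perp$. I also consider the *known-means* model, in which $\beta_0=\mu_x=0$ and $P(\Sigma)=\Sigma^{-1}$. The effective degrees of freedom of the spatial term are
$$
\delta=\operatorname{tr}\{P(\Sigma-a_0I)\}.
$$

In both models
$$
\mathrm E(\hat\beta_x\mid X)=\beta_x+k(X)\,\rho\frac{\sigma_z}{\sigma_c}\beta_z,\qquad k(X)=\frac{X^TP\,\mathrm E(X_c\mid X)}{X^TPX}.
$$
Let $\bar k=\mathrm E\,k(X)$ and $p_c=\sigma_c^2/(\sigma_c^2+\sigma_u^2)$. If the processes have no spatial structure, or share one range, then $\bar k=p_c$. Equation (1) below shows that $0<\bar k<1$, so the effect of scale can be measured by the odds ratio
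$$
\Omega=\frac{\bar k/(1-\bar k)}{p_c/(1-p_c)} .
$$

### 2.2 Bounds on the Bias

**Theorem 2.1.** *Suppose $\theta_u<\theta_c$, and put $\lambda=(\theta_u/\theta_c)^{2\nu}$. The following hold for every design, every $p_c\in(0,1)$ and every working covariance above.*

*(a) $\Omega>\lambda$. This remains true if $P$ is any fixed positive semidefinite matrix of rank at least two with $P\mathbf 1=0$.*

*(b) $\Omega<1$ under any one of the following conditions:*

- *(i) the means are known;*
- *(ii) $\nu=1/2$;*
- *(iii) $\delta\ge\delta_0$, where $\delta_0<\infty$ depends only on $\nu$ and $d$.*

*(c) In all cases, $\Omega\le1+(1-\lambda)/\max(3,\delta)$.*

*If $\theta_u>\theta_c$, the same statements hold for $1/\Omega$, with $\lambda=(\theta_c/\theta_u)^{2\nu}$.*

Under any of (i)–(iii), therefore,
$$
\operatorname{sign}(\bar k-p_c)=\operatorname{sign}(\theta_u-\theta_c).
$$
The constant $\delta_0$ does not depend on the locations, the ranges or the variances. Part (a) is a floor on the bias that also applies to regression splines and to penalized splines with a fixed penalty. For example, if $\nu=2$, $p_c=1/2$ and $\theta_u=\theta_c/2$, then $\bar k>1/17$ for every such estimator, however the locations are chosen.

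Both endpoints are best possible.

**Proposition 2.2.** *Fix $\theta_u$ and $\theta_c$. If a design is dilated by a factor tending to infinity, then $\Omega\to1$. Along any sequence of designs in a fixed ball with $\delta\to\infty$, we have $\Omega\to(\theta_u/\theta_c)^{2\nu}$. Such sequences exist whenever $a_1+a_2>0$.*

The second limit is the point-sampling analogue of the limit in Huang (2026). Theorem 2.1 shows that every finite design lies on the same side of it.

### 2.3 Reduction to a Trace Inequality

I start from the standard Laplace-transform representation of a ratio of quadratic forms (e.g., Magnus, 1986). We may take $\mu_x=0$. Write $P=GG^T$ with $G$ of full column rank, and set
$$
x=G^TX,\qquad x_c=G^TX_c,\qquad \Lambda=\sigma_c^2R_c+\sigma_u^2R_u .
$$
Then $\bar k=\mathrm E(x^Tx_c/\|x\|^2)$. The ratio is integrable by Hölder's inequality, because $\|x\|^{-1}\in L^{3/2}$ when $\operatorname{Cov}(x)$ has rank at least two. A Gaussian calculation gives
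$$
\mathrm E\bigl(x^Tx_c\,e^{-t\|x\|^2}\bigr)=\sigma_c^2\varphi(t)\operatorname{tr}(P_tR_c),
$$
where $\varphi(t)=\det(I+2tG^T\Lambda G)^{-1/2}$ and $P_t=G(I+2tG^T\Lambda G)^{-1}G^T$. Integrating over $t$, and doing the same for $X_u$, yields
$$
\bar k=\sigma_c^2\int_0^\infty\varphi(t)\operatorname{tr}(P_tR_c)\,dt,\qquad
1-\bar k=\sigma_u^2\int_0^\infty\varphi(t)\operatorname{tr}(P_tR_u)\,dt. \tag{1}
$$
Thus $\Omega$ is a weighted average of the ratios $\operatorname{tr}(P_tR_c)/\operatorname{tr}(P_tR_u)$.

For GLS, $P_t=P(\Sigma+2t\Lambda)$. The matrix $\Sigma+2t\Lambda$ has the same form as $\Sigma$. Its effective degrees of freedom are at least $\delta$, since $P_t\preceq P$. Theorem 2.1 therefore follows from the next lemma, applied with $U$ the shorter-range and $C$ the longer-range of the two matrices.

**Lemma 2.3.** *Let $U=R(\theta_1)$ and $C=R(\theta_2)$, with $\theta_1<\theta_2$, and let $\lambda=(\theta_1/\theta_2)^{2\nu}$. Then $C-\lambda U$ is positive definite. Further, let $\Sigma=aI+bC+cU$, with $a,b,c\ge0$ and $b+c>0$, and put*
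$$
P=P(\Sigma),\qquad \delta=\operatorname{tr}\{P(bC+cU)\},\qquad \omega=\frac{\operatorname{tr}(PC)}{\operatorname{tr}(PU)} .
$$
*Then $\omega<1$ under any of (i)–(iii), and $\omega\le1+(1-\lambda)/\max(3,\delta)$ in all cases.*

The first assertion is the monotonicity used by Kaufman and Shaby (2013, Lemma 1). The main content is the inequality $\omega<1$. It does not follow from a matrix ordering, because $U-C$ is nonzero with zero trace and so is indefinite. The proof is in the Appendix.

### 2.4 Comparison with OLS

One might want to replace $p_c$ by the value of $\bar k$ under OLS. Another candidate is the confounded share $\tilde p_c$ of the expected *sample* variance, which is the normalization in Paciorek's Figure 2. Neither replacement gives a theorem for all designs.

**Proposition 2.4.** *Let the intercept be estimated, let $a_0,a_1>0$ and $a_2=0$, and let $\theta_u\ne\theta_c$. There is a planar design on which both $\bar k_{\mathrm{GLS}}-\bar k_{\mathrm{OLS}}$ and $\bar k_{\mathrm{GLS}}-\tilde p_c$ have the sign of $\theta_c-\theta_u$.*

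*Proof.* Place $N$ observations at each of two sites, whose correlations under the two ranges are $r_c$ and $r_u$. Add one observation uncorrelated with the rest. This is a limit of designs with distinct locations. Formula (1) holds in the limit, and Fatou's lemma applied to both integrals shows that $\bar k$ converges. So it suffices to treat the limiting design.

Only two contrasts have nonzero exposure variance: the difference between the sites, and the isolated observation against the rest. After normalization they are common eigenvectors of the correlation matrices restricted to $\mathbf 1^\perp$. The eigenvalues are $N(1-r)$ and $N(3+r)/(2N+1)$, with $r=r_c$ or $r_u$.

Let $k_1$ and $k_2$ be the confounded shares of the variance of these two contrasts. If $\theta_u<\theta_c$, then $r_u<r_c$ and hence $k_1<p_c<k_2$. The order is reversed if $\theta_u>\theta_c$. We have
$$
\bar k=\mathrm E\,\frac{g_1k_1\xi_1^2+g_2k_2\xi_2^2}{g_1\xi_1^2+g_2\xi_2^2},
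$$
where the $\xi_j$ are independent standard normals and $g_j$ is the ratio of exposure variance to working variance for contrast $j$.

Let $N\to\infty$. Under OLS, $g_1/g_2\to\infty$, so $\bar k_{\mathrm{OLS}}\to k_1$. Likewise $\tilde p_c\to k_1$. Under GLS, $g_1/g_2$ has a finite positive limit, so the limit of $\bar k_{\mathrm{GLS}}$ is strictly between $k_1$ and $k_2$. ∎

Clustered sampling can thus reverse the comparison with OLS in both directions.

## 3. Spatial Scale and Precision

Now suppose there is no confounding. Let the exposure have covariance $\sigma_x^2R(\theta_x)$, and let the residual have covariance $\sigma_g^2R(\theta_g)+\tau^2I$. Put $p_g=\sigma_g^2/(\sigma_g^2+\tau^2)>0$ and $\tilde\Sigma=(1-p_g)I+p_gR(\theta_g)$.

By Lemma 3.1 of Paciorek (2010), the expected precision of GLS with an intercept is $\sigma_x^2n_{\rm eff}/(\sigma_g^2+\tau^2)$, where
$$
n_{\rm eff}=\operatorname{tr}\{P(\tilde\Sigma)R(\theta_x)\}.
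$$
The nonspatial value of $n_{\rm eff}$ is $n-1$. Let $\delta=p_g\operatorname{tr}\{P(\tilde\Sigma)R(\theta_g)\}$.

**Corollary 3.1.** *Suppose $\nu=1/2$ or $\delta\ge\delta_0$. If $\theta_x\ne\theta_g$, then $n_{\rm eff}$ lies strictly between*
$$
\frac{\delta}{p_g}\qquad\text{and}\qquad\Bigl(\frac{\theta_g}{\theta_x}\Bigr)^{2\nu}\frac{\delta}{p_g}.
$$
*In particular, $n_{\rm eff}<n-1$ if $\theta_x>\theta_g$. With no condition on $\nu$ or $\delta$, $\theta_x>\theta_g$ implies $n_{\rm eff}<n$.*

*Proof.* The first statement is Lemma 2.3. The eigenvalues $\ell_j$ of $Q^TR(\theta_g)Q$ have mean below one, and $\ell\mapsto\ell/(1-p_g+p_g\ell)$ is concave and nondecreasing. Hence
$$
\delta/p_g=\sum_j\frac{\ell_j}{1-p_g+p_g\ell_j}\le n-1 .
$$
For the last statement, case (i) of Lemma 2.3 and the same concavity give
$$
n_{\rm eff}\le\operatorname{tr}\{\tilde\Sigma^{-1}R(\theta_x)\}<\operatorname{tr}\{\tilde\Sigma^{-1}R(\theta_g)\}\le n. \qquad∎
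$$

## 4. Discussion

The ordering of the two ranges determines whether bias falls below its nonspatial value, and their ratio determines how far it can fall. The sampling design and the variance components only move the bias within this interval.

One case is incomplete. When the intercept is estimated, $\nu\ne1/2$ and $\delta<\delta_0$, I prove parts (a) and (c) of Theorem 2.1 but not part (b). I have not computed $\delta_0$, and I conjecture that the condition is unnecessary. By the proof of Lemma 2.3, removing it amounts to showing that $\operatorname{tr}\{P(U)C\}<n-1$ for all designs.

The obstacle is the quantity $\mathbf 1^TU^{-1}\mathbf 1$, which for the exponential correlation is the magnitude of the design as a metric space. Magnitude need not be monotone in scale for general spaces of negative type (Gomi and Tsuji, 2026), and the proof below does not rely on such monotonicity.

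Finally, the results treat the working covariance as fixed. They do not cover smoothing parameters estimated from the outcome.

## Appendix: Proofs

Rescale distances so that $U_{ij}=M(r_{ij})$ and $C_{ij}=M(\kappa r_{ij})$, where $\kappa=\theta_1/\theta_2<1$. Put $\eta=1-\lambda=1-\kappa^{2\nu}$. The symbol $\circ$ denotes the entrywise product. In A.1–A.3, any $n\ge2$ is allowed.

### A.1 Scale Mixtures

Call $H$ a *mixture* if $H_{ij}=\int e^{-ur_{ij}^2}\mu(du)$ for a probability measure $\mu$ on $(0,\infty)$. Mixtures are positive definite. The matrix $U$ is a mixture with density
$$
f(u)=4^{-\nu}u^{-\nu-1}e^{-1/(4u)}/\Gamma(\nu),
$$
and $C$ is a mixture with density $\lambda f(u)e^{(1-\kappa^2)/(4u)}>\lambda f(u)$. Hence
$$
C=\lambda U+\eta H\quad\text{for a mixture }H. \tag{2}
$$
This proves the first assertion of Lemma 2.3.

Every mixture satisfies Vybíral's (2020) inequality
$$
w^THw\ge(\mathbf 1^Tw)^2/n\qquad(w\in\mathbb R^n). \tag{3}
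$$
Indeed, $e^{-ur_{ij}^2}=(v_i^Tv_j)^2$ for some unit vectors $v_i\in\mathbb R^n$. The quadratic form is then $\|\sum w_iv_iv_i^T\|_F^2$, and the matrix inside the norm has trace $\mathbf 1^Tw$.

### A.2 The Inequality Without an Intercept

Define
$$
\Delta=n-\operatorname{tr}(U^{-1}C).
$$

**Lemma A.1.** *Let $A$ be positive semidefinite and $L$ a correlation matrix, with $A\circ L$ positive definite. Then $\operatorname{tr}\{(A\circ L\circ L)^{-1}A\}\le n$.*

*Proof.* Put $V=A\circ L$. By Schur's product theorem,
$$
\begin{pmatrix}V&I\\I&V^{-1}\end{pmatrix}\circ\begin{pmatrix}L&L\\L&L\end{pmatrix}=\begin{pmatrix}V\circ L&I\\I&V^{-1}\circ L\end{pmatrix}\succeq0 .
$$
So $(V\circ L)^{-1}\preceq V^{-1}\circ L$, which is a case of Choi's (1974) inequality. Finally, $\operatorname{tr}\{(V^{-1}\circ L)A\}=\operatorname{tr}\{V^{-1}(L\circ A)\}=n$. ∎

For $A=\mathbf 1\mathbf 1^T$ this is the magnitude bound of Gomi and Meckes (2025). Gomi and Tsuji (2026) prove the related fact that $\det(e^{-tr_{ij}})$ increases with $t$.

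I use Lemma A.1 as follows. Let $B_{ij}=B(r_{ij})$ be a mixture, let $0<\epsilon<1$, and suppose that
$$
\log\frac{M(\kappa r)}{M(r)}-\sum_{j\ge1}\frac{(-1)^{j-1}\epsilon^j}{j}\{1-B(r)^j\}=\int_0^\infty(1-e^{-ur^2})\ell(u)\,du,\qquad \ell\ge0. \tag{4}
$$
At $r=r_{ij}$ the left side is $\log(A_{ij}/U_{ij})$, where $A=(C+\epsilon\,C\circ B)/(1+\epsilon)$. The right side is conditionally negative definite. By Schoenberg's theorem, $L_{ij}=(U_{ij}/A_{ij})^{1/2}$ is a correlation matrix. Lemma A.1 then gives $\operatorname{tr}(U^{-1}A)\le n$, that is,
$$
\Delta\ge\epsilon\bigl[\operatorname{tr}\{U^{-1}(C\circ B)\}-n\bigr]. \tag{5}
$$

**Lemma A.2.** *There is $c_\nu>0$, depending only on $\nu$, such that*
$$
\Delta\ge c_\nu\eta\sum_{i=2}^n\log\Bigl(1+\max_{j<i}U_{ij}^2\Bigr)>0 .
$$

*Proof.* The Bessel-ratio formula of Grosswald (1976) and Ismail (1977) states that
$$
\psi(r):=-\frac{rM'(r)}{M(r)}=\frac{r\mathcal K_{\nu-1}(r)}{\mathcal K_\nu(r)}=\int_0^\infty\frac{r^2}{r^2+y^2}\,g(y)\,dy,\qquad g(y)=\frac{4}{\pi^2y\{J_\nu^2(y)+Y_\nu^2(y)\}} .
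$$
Hence $\psi(r)=\int(1-e^{-ur^2})\ell_0(u)\,du$, where $\ell_0(u)=\int y^2e^{-uy^2}g(y)\,dy$.

Below, $c_1,c_2,\dots$ are positive constants depending only on $\nu$, and $q(u)=(1+u)^{-\nu-1}$. On $(0,1]$ we have $g(y)\ge c_1y^{2\nu-1}$. Integrating over $y\le(1+u)^{-1/2}$ gives $\ell_0\ge c_2q$.

Now $\log\{M(\kappa r)/M(r)\}=\int_\kappa^1\psi(tr)\,dt/t$. Its density in the representation (4) is
$$
\int_\kappa^1t^{-3}\ell_0(u/t^2)\,dt\ \ge\ c_2q(u)\int_\kappa^1t^{2\nu-1}dt=\frac{c_2\eta}{2\nu}\,q(u).
$$
This is a quantitative form of the infinite divisibility proved by Kent (1978).

Take $B=M^2$, so that $1-B^j$ has density $f^{*2j}$. We have $f\le c_3q$. Among $j$ positive numbers with sum $u$, one is at least $u/j$, so
$$
f^{*j}(u)\le j\sup_{v\ge u/j}f(v)\le c_3j^{\nu+2}q(u).
$$
For $\epsilon\le1/2$, the series in (4) therefore has a density bounded in absolute value by $c_4\epsilon q$. So (4) holds with $\epsilon=c_\nu\eta$ for a small enough $c_\nu$.

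Use (5), then $x-1\ge\log x$, and then Oppenheim's inequality $\det(C\circ A)\ge\det A$ for a correlation matrix $C$ and $A\succeq0$. This gives
$$
\Delta\ge\epsilon\log\frac{\det(C\circ U\circ U)}{\det U}\ge\epsilon\log\frac{\det(U\circ U)}{\det U}.
$$

Let $1-\xi_i$ be the conditional variance, under $U$, of coordinate $i$ given the earlier coordinates. Then $\xi_i\ge\max_{j<i}U_{ij}^2$. The leading $i\times i$ block of $U$ stays positive semidefinite when its last diagonal entry is replaced by $\xi_i$. Squaring this block entrywise shows that the corresponding conditional variance under $U\circ U$ is at least $1-\xi_i^2$. The ratio of determinants is thus at least $\prod_{i\ge2}(1+\xi_i)$. ∎

### A.3 The Inequality with an Intercept

Put $w=U^{-1}\mathbf 1$ and $m=\mathbf 1^Tw=w^TUw$. Then
$$
m=\max_{v\neq0}\frac{(\mathbf 1^Tv)^2}{v^TUv}\ge1 .
$$
Define
$$
T=n-1-\operatorname{tr}\{P(U)C\}=\Delta+\frac{w^T(C-U)w}{m}. \tag{6}
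$$

**Lemma A.3.**

*(a) $T\ge\Delta-\eta(1-m/n)\ge-\eta(n-1)/n$.*

*(b) $T>0$ if all $w_i\ge0$, and in particular if $n=2$.*

*(c) $T>0$ if $\nu=1/2$.*

*(d) There are $r_0,\gamma>0$ and an integer $n_0$, depending only on $\nu$ and $d$, with the following property. If all distances between distinct points exceed $r_0$, then $T>0$. Otherwise $T\ge\gamma\eta$, provided $n\ge n_0$.*

*Proof of (a) and (b).* By (2) and (3), $w^T(C-U)w=\eta(w^THw-m)\ge\eta(m^2/n-m)$. This gives (a). Part (b) holds because $\Delta>0$ and $C-U$ has nonnegative entries. ∎

*Proof of (c).* Here $U_{ij}=e^{-r_{ij}}$ and $\eta=1-\kappa$. Suppose for a contradiction that $T\le0$. Put
$$
\Delta'=\operatorname{tr}\{U^{-1}(U\circ C)\}-n .
$$
With $v=1/(4u)$ and $h(u)=u^{-3/2}/(2\sqrt\pi)$, we have
$$
e^{-tr}=\int_0^\infty e^{-ur^2}\,te^{-t^2v}h(u)\,du,\qquad r=\int_0^\infty(1-e^{-ur^2})h(u)\,du. \tag{7}
$$

*Step 1: $\Delta<(n-m)^2/n$.* Write $e^{-r_{ij}/2}=v_i^Tv_j$, where the $v_i$ are unit vectors forming a basis of $\mathbb R^n$. Let $W=\sum w_iv_iv_i^T$. Then $\operatorname{tr}W=\|W\|_F^2=m$, so $\|W-I\|_F^2=n-m$.

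By (b), some $w_i$ is negative. So $W$ has a negative eigenvalue, and $n-m>1$. By (a), $\Delta\le(n-m)/n<(n-m)^2/n$.

*Step 2: $\eta\Delta'\le\Delta$.* Take $B=U$ and $\epsilon=\eta$ in (4). By (7),
$$
\ell(u)=h(u)\Bigl\{\eta-\sum_{j\ge1}(-1)^{j-1}\eta^je^{-j^2v}\Bigr\}.
$$
The alternating series is at most its first term, so $\ell\ge0$. Now apply (5).

*Step 3: $w^T(U\circ C)w<m\Delta'+m^2/n$.* This step refines Fiedler's (1961) inequality $U\circ U^{-1}\succeq I$. Write $C=\sum_jy_jy_j^T$ and $D_j=\operatorname{diag}(y_j)$, so that $\sum_jD_j^2=I$. The matrices
$$
A_j=U^{-1/2}D_jU^{1/2}-U^{1/2}D_jU^{-1/2}
$$
are antisymmetric, and
$$
\tfrac12\sum_j\|A_j\|_F^2=\sum_j\bigl\{\operatorname{tr}(U^{-1}D_jUD_j)-\operatorname{tr}D_j^2\bigr\}=\Delta'.
$$
An antisymmetric matrix satisfies $\|Az\|^2\le\frac12\|A\|_F^2\|z\|^2$. Take $z=U^{-1/2}\mathbf 1=U^{1/2}w$, for which $\|z\|^2=m$. Then
$$
m\Delta'\ge\sum_j\|U^{-1/2}y_j-U^{1/2}D_jw\|^2=(n-\Delta)-2m+w^T(U\circ C)w .
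$$
The claim follows from Step 1, since $2m-n+(n-m)^2/n=m^2/n$.

*Step 4: $(C-U)/\eta+U\circ C$ is a mixture.* Its diagonal entries equal one. By (7), it is enough to show that
$$
\kappa e^{(1-\kappa^2)v}+(1-\kappa^2)e^{-\kappa(2+\kappa)v}\ge1\qquad(v>0).
$$
Put $\alpha=\kappa(2+\kappa)/(1+2\kappa)$, so that $1-\alpha=(1-\kappa^2)/(1+2\kappa)$. The left side equals
$$
(1+2\kappa)\Bigl\{\alpha\,\frac{e^{(1-\kappa^2)v}}{2+\kappa}+(1-\alpha)e^{-\kappa(2+\kappa)v}\Bigr\}.
$$
By the weighted arithmetic–geometric mean inequality, this is at least $(1+2\kappa)(2+\kappa)^{-\alpha}$. Also
$$
(2+\kappa)^\alpha\le1+\alpha(1+\kappa)\le1+2\kappa,
$$
where the last inequality reduces to $\kappa^2\le\kappa$.

*Conclusion.* Apply (3) to the mixture of Step 4, and then use Steps 3 and 2:
$$
w^T(C-U)w\ge\eta\{m^2/n-w^T(U\circ C)w\}>-\eta m\Delta'\ge-m\Delta .
$$
By (6), $T>0$, a contradiction. ∎

*Proof of (d).* Let $\zeta(r)$ be the supremum of $\max_i\sum_{j\ne i}M(r_{ij})$ over finite subsets of $\mathbb R^d$ whose pairwise distances exceed $r$. Since $M$ decays exponentially, a packing bound gives $\zeta(r)\to0$ as $r\to\infty$. Choose $r_0$ with $\zeta(r_0)\le1/3$.

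Suppose first that all distances exceed $r_0$. From $w=\mathbf 1-(U-I)w$ we get $\|w\|_\infty\le3/2$, and then $w_i\ge1/2$. So $T>0$ by (b).

For the other case, put $\chi(r)=c_\nu\log\{1+M(r)^2\}$ and $\gamma=\chi(r_0)/4$. Choose $r_1$ with $\zeta(r_1)\le\gamma$, and an integer $n_0\ge2/\chi(r_1)$. Let $N$ count the points that have an earlier point within distance $r_1$.

Lemma A.2 gives both $\Delta\ge4\gamma\eta$ and $\Delta\ge\eta\chi(r_1)N$. The other $n-N$ points are pairwise more than $r_1$ apart. Taking $v$ to be their indicator in the maximum formula for $m$ gives $m\ge(n-N)/(1+\gamma)$, and hence $1-m/n\le N/n+\gamma$. By (a), for $n\ge n_0$,
$$
T/\eta\ge2\gamma+\tfrac12\chi(r_1)N-N/n-\gamma\ge\gamma. \qquad∎
$$

### A.4 Proof of Lemma 2.3

The idea is to replace the nugget $aI$ by a random subset of the locations. The subset has a determinantal law of the kind studied by Tremblay et al. (2023).

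Put $K=bC+cU$ and $\mathcal V(A)=\mathbf 1^T\operatorname{adj}(A)\mathbf 1$. This is the coefficient of $z$ in $\det(A+z\mathbf 1\mathbf 1^T)$. Expanding in principal minors, with $0^0=1$, gives
$$
\mathcal V(aI+K)=\sum_{S\ne\emptyset}a^{n-|S|}\mathcal V(K_S).
$$
Let $S$ be random with law $\pi(S)=a^{n-|S|}\mathcal V(K_S)/\mathcal V(\Sigma)$. The gradient of $\log\mathcal V$ at $A$ is $P(A)$. Differentiating the expansion therefore gives, for every symmetric $A$,
$$
\operatorname{tr}(PA)=\mathrm E\operatorname{tr}\{P(K_S)A_S\}. \tag{8}
$$
Singletons contribute zero. Taking $A=K$ shows that $\delta=\mathrm E(|S|-1)$.

Let $T_S$ be the quantity (6) for the subdesign $S$, with $T_S=0$ for singletons. Let $x_1,\dots,x_{|S|-1}>0$ be the eigenvalues of $C_S$ relative to $U_S$ on contrasts, so that $T_S=\sum(1-x_i)$. For $y>0$,
$$
\operatorname{tr}\{P(K_S)(yU_S-C_S)\}=\sum_i\frac{y-x_i}{bx_i+c}\ge\sum_i\frac{y-x_i}{by+c}=\frac{(y-1)(|S|-1)+T_S}{by+c}. \tag{9}
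$$
The inequality holds term by term. With $y=1$, (8) and (9) give
$$
\operatorname{tr}\{P(U-C)\}\ge\frac{\mathrm E\,T_S}{b+c}. \tag{10}
$$

*Conditions (i) and (ii).* Under (ii), $\mathrm ET_S>0$ by Lemma A.3(c), so $\omega<1$. Under (i), repeat the argument with $\det$ in place of $\mathcal V$, summing over all subsets. Then $T_S$ is replaced by $\Delta_S$, which is positive for $|S|\ge2$ by Lemma A.2.

*The general bound.* We may assume that the intercept is estimated. By Lemma A.3(a) and (b), the right side of (9) is nonnegative for $y=1+\eta/3$. So $\omega\le1+\eta/3$.

Lemma A.3(a) and Jensen's inequality also give $\mathrm ET_S\ge-z$, where $z=\eta\delta/(\delta+1)$. By (10), $(b+c)\operatorname{tr}\{P(C-U)\}\le z$. Moreover,
$$
(b+c)\operatorname{tr}(PU)=\delta-b\operatorname{tr}\{P(C-U)\}\ge\delta-z .
$$
Hence $\omega-1\le z/(\delta-z)\le\eta/\delta$.

*Condition (iii).* Put $\delta_0=n_0(2+2/\gamma)$. Since $n>\delta\ge\delta_0$, the full design has $T>0$ by Lemma A.3(d). If $a=0$, then $S$ is the full design and we are done.

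Suppose $a>0$. Let $\mu_1\ge\dots\ge\mu_{n-1}$ be the eigenvalues of $Q^TKQ$, so that $\delta=\sum\mu_i/(a+\mu_i)$. For $|S|=j$, the sum
$$
\sum_{i\notin S}\mathcal V(K_{S\cup\{i\}})/\mathcal V(K_S)
$$
is the limit, as $z\to\infty$, of the trace of the Schur complement of the $S$ block in $K+z\mathbf 1\mathbf 1^T$. That complement, padded with zeros, is positive semidefinite and differs from $K+z\mathbf 1\mathbf 1^T$ by a matrix of rank $j$. By Weyl's inequalities and interlacing, its trace is at least $\sum_{i>j}\mu_i\ge a(\delta-j)$. Thus
$$
\sum_{i\notin S}\pi(S\cup\{i\})\ge(\delta-j)\,\pi(S).
$$

Let $\mathcal A$ be the family of subsets containing two points within distance $r_0$, and put $p_j=\pi(S\in\mathcal A,\ |S|=j)$. The family $\mathcal A$ is closed under adding points. Summing the last display over its members of size $j$ gives
$$
(j+1)p_{j+1}\ge(\delta-j)p_j .
$$
For $j<n_0$ this implies $p_{j+1}\ge(1+2/\gamma)p_j$, so $\sum_{j<n_0}p_j\le\gamma p_{n_0}/2$. By Lemma A.3(a) and (d),
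$$
\mathrm E(T_S;\,S\in\mathcal A)\ge\gamma\eta\sum_{j\ge n_0}p_j-\eta\sum_{j<n_0}p_j\ge\frac{\gamma\eta}{2}\sum_{j\ge n_0}p_j .
$$
Outside $\mathcal A$ we have $T_S\ge0$, strictly if $|S|\ge2$. The full design has positive probability. So $\mathrm ET_S>0$ whether or not it belongs to $\mathcal A$, and (10) gives $\omega<1$. ∎

### A.5 Proof of Proposition 2.2

Under dilation, $R_c$ and $R_u$ tend to $I$. The trace ratios in (1) then tend to one uniformly in $t$.

For the second limit, it suffices to show that $\omega\to\lambda$ as $\delta\to\infty$, uniformly in $a,b,c$ and in designs within the ball. The kernels $M(r)$ and $M(\kappa r)-\lambda M(r)$ have spectral densities comparable to $(1+\|\xi\|^2)^{-\nu-d/2}$ and $(1+\|\xi\|^2)^{-\nu-d/2-1}$. Their reproducing kernel Hilbert spaces on the ball are therefore Sobolev spaces of orders $\nu+d/2$ and $\nu+d/2+1$. The second embeds compactly in the first.

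Diagonalizing the embedding gives functions $\phi_j$ and numbers $\epsilon_j\downarrow0$, not depending on the design, such that
$$
U=\sum_j\phi_j\phi_j^T,\qquad C-\lambda U=\sum_j\epsilon_j\phi_j\phi_j^T,
$$
where each $\phi_j$ is evaluated at the design points. Put $g_j=b(\lambda+\epsilon_j)+c$ and $y_j=g_j\phi_j^TP\phi_j$.

Since $g_j\phi_j\phi_j^T\preceq\Sigma$ and $P\preceq\Sigma^{-1}$, we have $0\le y_j\le1$. Also $\sum y_j=\delta$ and $\lambda\le g_j/(b+c)\le1+\epsilon_1$. For every $J$,
$$
0<\omega-\lambda=\frac{\sum_j\epsilon_jy_j/g_j}{\sum_jy_j/g_j}\le\frac{1+\epsilon_1}{\lambda}\Bigl(\epsilon_{J+1}+\frac{J\epsilon_1}{\delta}\Bigr).
$$
Let $\delta\to\infty$ and then $J\to\infty$.

Finally, take $J$ sufficiently tight clusters of $N$ points each, around fixed distinct sites. If $a_1+a_2>0$, then $Q^T(\Sigma-a_0I)Q$ has $J-1$ eigenvalues that grow proportionally to $N$. So $\delta$ can be made arbitrarily large. ∎

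## References

Choi, M.-D. (1974). A Schwarz inequality for positive linear maps on C\*-algebras. *Illinois J. Math.* **18** 565–574.

Datta, A. and Stein, M. L. (2025). Infill consistent estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

Dupont, E., Marques, I. and Kneib, T. (2023). Demystifying spatial confounding. arXiv:2309.16861.

Fiedler, M. (1961). Über eine Ungleichung für positiv definite Matrizen. *Math. Nachr.* **23** 197–199.

Gilbert, B., Ogburn, E. L. and Datta, A. (2025). Consistency of common spatial estimators under spatial confounding. *Biometrika* **112**. arXiv:2308.12181.

Gomi, K. and Meckes, M. (2025). Magnitude and matrix inequalities. arXiv:2509.24221.

Gomi, K. and Tsuji, H. (2026). On the monotonicity of magnitude functions of negative type finite semimetric spaces. arXiv:2608.15720.

Grosswald, E. (1976). The Student t-distribution of any degree of freedom is infinitely divisible. *Z. Wahrsch. Verw. Gebiete* **36** 103–109.

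Huang, X. (2026). The spatial confounding endgame: Resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

Ismail, M. E. H. (1977). Bessel functions and the infinite divisibility of the Student t-distribution. *Ann. Probab.* **5** 582–585.

Kaufman, C. and Shaby, B. (2013). The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* **100** 473–484.

Kent, J. (1978). Some probabilistic properties of Bessel functions. *Ann. Probab.* **6** 760–770.

Khan, K. and Berrett, C. (2023). Re-thinking spatial confounding in spatial linear mixed models. Preprint.

Magnus, J. R. (1986). The exact moments of a ratio of quadratic forms in normal variables. *Ann. Économ. Statist.* **4** 95–109.

Narcisi, M., Greco, F. and Trivisano, C. (2024). On the effect of confounding in linear regression models: An approach based on the theory of quadratic forms. *Environ. Ecol. Stat.* **31**.

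Paciorek, C. J. (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. *Statist. Sci.* **25** 107–125.

Page, G. L., Liu, Y., He, Z. and Sun, D. (2017). Estimation and prediction in the presence of spatial confounding for spatial linear models. *Scand. J. Stat.* **44** 780–797.

Tremblay, N., Barthelmé, S., Usevich, K. and Amblard, P.-O. (2023). Extended L-ensembles: A new representation for determinantal point processes. *Ann. Appl. Probab.* **33** 613–640.

Vybíral, J. (2020). A variant of Schur's product theorem and its applications. *Adv. Math.* **368** 107140.
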